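\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}
\def\a{\alpha}
\def\D{\Delta}
\def\l{\lambda}
\def\s{\sigma}
\def\t{\tau}
\def\om{\omega}
\def\Om{\Omega}

\begin{center}
{\Large\bf Nonresonant hole burning in spherical spin models\\ at arbitrary pump amplitude}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent
{\it
The nonresonant hole burning (NHB) signal of the spherical ferromagnet (s-FM) and the spherical Sherrington-Kirkpatrick (s-SK) model is determined for small pump frequency $\Om$ at all temperatures below $T_c$, without expanding in the pump amplitude $h_p$. For $2<d<4$ and any fixed $h_p$ the hole has a universal shape and lies at a time proportional to $(h_p\Om)^{-4/(8-d)}$. In three dimensions and in the s-SK model, the $\Om^{-1}$ law of second-order theory is thus replaced by $\Om^{-4/5}$. For $d>4$ there is a threshold amplitude. Below it the position of the hole grows as $\Om^{-(6-d)/2}$ for $d<6$ and as $\ln(1/\Om)$ for $d=6$, and it stays bounded for $d>6$. Above it the pump resets the age of the system and the position grows as $\Om^{-2/(d-2)}$. A strong pump therefore is frequency selective also in those dimensions in which second-order theory indicates homogeneous dynamics.
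}

\section*{I. Introduction}

A broad relaxation spectrum does not reveal whether a disordered material contains distinguishable slow and fast parts. If such parts can be selected, the dynamics is called heterogeneous \cite{het}. Nonresonant hole burning (NHB) was designed to make this selection \cite{SBLC96}, and it has been applied to supercooled liquids as well as to spin glasses \cite{Ch99}. A few cycles of a strong ac field of frequency $\Om$ are followed by a weak step field. The change $\D\chi(\t)$ of the step response, the hole, is largest at some time $\t_{max}$. A dependence of $\t_{max}$ on $\Om$ is taken as the sign of heterogeneity.

Solvable models provide a test of this interpretation. Cugliandolo and Iguain found frequency-dependent holes by numerical integration of the equations of the spherical $p=3$ model, which has no spatial structure \cite{CI00}. Diezemann and B\"ohmer attributed these mainly to out-of-equilibrium effects \cite{DB01}. Diezemann then calculated $\D\chi$ for the s-FM and s-SK models to second order in the pump amplitude $h_p$ \cite{D03}. His numerical evaluation gave $\t_{max}\propto\Om^{-1}$ for $d=3$ and for the s-SK model, approximately $\Om^{-1/2}$ for $d=5$, and no visible frequency dependence for $d=7$ and $9$. He concluded that the aging dynamics is homogeneous for $d\geq7$. The exponent for general $d$ was not determined.

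Finite fields have been studied in the same models in other contexts. A static field interrupts the aging of the s-SK model \cite{CD95b}. A permanent ac field does so above a line $h\propto\Om^{1/4}$, obtained by Berthier et al.\ from numerical and approximate analytical arguments \cite{BCI01}. In a static random field the ordered phase survives only for $d>4$ and below a critical field \cite{HS82,CDY07}. The third-order response to a step field is given in ref.\cite{CDY07}. To my knowledge, the hole has not been obtained analytically beyond second order.

In this paper the low-frequency form of the hole is derived at fixed, arbitrary $h_p$. The calculation explains the exponents seen in ref.\cite{D03} for $d\geq5$. It also shows that both main findings of that work, the $\Om^{-1}$ law in $d=3$ and the loss of selectivity for $d\geq7$, are restricted to weak pumps. For $d<4$ the relevant time is a freeze-out time in the sense of Kibble and Zurek \cite{KZ}, a concept that has been applied to O($N$) models in uniform fields in refs.\cite{CEGS12,PV16}. Here the scaling limit is derived from the dynamical equations and is not assumed.

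Section II reduces the problem to a single integral equation and establishes the estimates needed to control it. The hole is calculated in Section III, and Section IV contains the conclusions.

\section*{II. NHB at finite pump amplitude}

The $N$ spins obey $\sum_is_i^2=N$ and
\begin{equation}
\dot s_i=\sum_kJ_{ik}s_k+\epsilon_ih(t)-z(t)s_i+\xi_i ,
\end{equation}
where $\xi_i$ is thermal noise, $z$ enforces the constraint and the $\epsilon_i$ are independent random signs. After a quench from infinite temperature at $t=0$, the local response for $N\to\infty$ is given by \cite{CD95,BCI01,D03}
\begin{align}
R_h(t,t')&=\frac{W_h(t')}{W_h(t)}\,G(t-t'),\qquad G(t)=\int\! d\l\,\rho(\l)e^{-\l t},\label{R}\\
W_h(t)^2&=G(2t)+2T\!\int_0^t\! ds\,G(2t-2s)W_h(s)^2\nonumber\\
&\quad+\int_0^t\! ds\!\int_0^t\! ds'\,h(s)h(s')W_h(s)W_h(s')G(2t-s-s').\label{Wh}
\end{align}
Here $\rho$ is the density of eigenvalues of $J$, measured downwards from the band edge. These are the equations of ref.\cite{D03}, with $G(t)=g(t/2)$, and they are the starting point of everything below. In the s-SK model a uniform pump gives the same equations. In the ferromagnet it leads to a different problem \cite{PH03}.

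The only property of $\rho$ that will be used is that it is a probability density with bounded support and
\begin{equation}
\rho(\l)\simeq A\l^{\a-1}/\Gamma(\a)\quad(\l\to0),\qquad\a>1 .
\end{equation}
For the s-FM model $\a=d/2$ and $A=(4\pi)^{-d/2}$. For the s-SK model $\a=3/2$ and $A=(4\pi)^{-1/2}$. The symbol $\simeq$ always means that the ratio of both sides tends to one. Further, let
\begin{equation}
\frac1{T_c}=\int\! d\l\,\frac{\rho}{\l},\quad q=1-\frac T{T_c},\quad
M=\int\! d\l\,\frac{\rho}{\l^2}=\int_0^\infty\!\! dt\,tG(t),\quad h_c=\sqrt{\frac qM}.
\end{equation}
Throughout, $0\leq T<T_c$. The field $h_c$ is the static critical field \cite{CDY07}, and $h_c=0$ for $\a\leq2$. The letters $C,c,p$ denote positive constants that do not depend on $\Om$ or on the time arguments.

\subsection*{The zero field solution}

Let $W$ solve eq.(\ref{Wh}) for $h=0$, and put $K=2TW^2$. It is known that $W(t)^2\simeq G(2t)/q^2$ for $t\to\infty$ \cite{CD95,GL00}. Integration of eq.(\ref{Wh}) gives $1+\int_0^\infty K=1/q$.

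Derivatives of $K$ are needed as well. In $L^2(\rho)$ one has $W(t)^2=\langle1,e^{t{\cal L}}1\rangle$ with ${\cal L}\psi=-2\l\psi+2T\langle1,\psi\rangle$. This operator is self-adjoint, and ${\cal L}\leq0$ because $\langle1,\psi\rangle^2\leq\langle\psi,\l\psi\rangle/T_c$. Thus $K$, like $G$, is a positive superposition of decaying exponentials. All derivatives are monotone, so the asymptotic power laws may be differentiated. With $(\a)_n=\Gamma(\a+n)/\Gamma(\a)$,
\begin{equation}\label{as}
G^{(n)}(t)\simeq(-1)^n(\a)_nA\,t^{-\a-n},\qquad
K^{(n)}(t)\simeq(-1)^n(\a)_n\,t^{-n}K(t).
\end{equation}
At $T=0$ all terms containing $K$ are absent.

\subsection*{The pump-probe sequence}

A time $t_q$ after the quench, $n_c$ cycles of the pump are applied during $t_p=2\pi n_c/\Om$. From now on time is counted from the end of the pump. Since the overall sign of $h$ is irrelevant, take
\[
h(t)=-h_p\sin\Om t\quad(-t_p\leq t\leq0),\qquad h(t)=0\ \mbox{otherwise},
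\]
so that $h\geq0$ in the last half cycle. As in ref.\cite{D03}, the regime of interest is that of large $t_q$.

Let $w$ be $W_h$ divided by its value at the start of the pump, and define
\begin{equation}
f=hw,\quad u=w^2-1,\quad m_\l(t)=\int_{-\infty}^t\! ds\,f(s)e^{-\l(t-s)},\quad Q(t)=\int\! d\l\,\rho\,m_\l(t)^2 .
\end{equation}
Subtract the zero field equation from eq.(\ref{Wh}) and let $t_q\to\infty$ at fixed $\Om$. As $W(t_q+t)/W(t_q)\to1$, the result is
\begin{equation}\label{u}
u(t)=2T\int_{-\infty}^t\! ds\,G(2t-2s)u(s)+Q(t),
\end{equation}
with $u=0$ before the pump. The resolvent of this linear equation is $K$, i.e.\ $u=Q+K*Q$. Hence
\begin{align}
w(t)^2&=1+\|f\|_t^2,\qquad
\|f\|_t^2=\int_{-\infty}^t\! ds\int_{-\infty}^t\! ds'\,f(s)f(s')H(t-s,t-s'),\label{w}\\
H(a,b)&=G(a+b)+\int_0^{\min(a,b)}\! dv\,K(v)G(a+b-2v).\label{H}
\end{align}
The kernel $H$ is positive, $\|\cdot\|_t$ is a seminorm, and $\int\!\!\int H=M/q=h_c^{-2}$. The map $w\mapsto(1+\|hw\|_t^2)^{1/2}$ is Lipschitz. Picard iteration and Gronwall's inequality therefore give a unique continuous solution and justify the limit $t_q\to\infty$ on bounded intervals.

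According to eq.(\ref{R}), the change of the integrated response at zero waiting time is
\begin{equation}\label{chi}
\D\chi(\t)=\int_0^\t\! dv\,G(v)\left[\frac{w(\t-v)}{w(\t)}-1\right].
\end{equation}
It vanishes for $\t=0$ and for $\t\to\infty$. Its largest value is called $\D\chi_{max}$, and $\t_{max}$ is any time at which this value is attained. The second-order theory follows if one replaces $f$ by $h$ and linearizes eq.(\ref{chi}) in $u$.

\subsection*{Properties of the kernel}

With $H_n=(\partial_a+\partial_b)^nH$ one has, after the pump,
\begin{equation}\label{un}
u^{(n)}(\t)=\int\! ds\!\int\! ds'\,f(s)f(s')H_n(\t-s,\t-s'),\qquad\t\geq0 .
\end{equation}
For integers $0\leq n\leq\min(\a,2)$ the following three relations hold:
\begin{align}
|H_n(a,b)|&\leq C\,[(1+a)(1+b)]^{-(\a+n)/2},\label{K1}\\
t^{\a+n}H_n(tx,ty)&\to(-2)^n(\a)_n\frac Aq\,(x+y)^{-\a-n},\label{K2}\\
H_n(a,b)&\simeq(-1)^n(\a)_n\,t^{-n}H(a,b)\quad\mbox{if }a\simeq b\simeq t.\label{K3}
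\end{align}
In the last two $t\to\infty$, and eq.(\ref{K2}) is locally uniform in $x,y>0$, $x\neq y$.

To prove them, let $a\leq b$. Split the integral in eq.(\ref{H}) at a fixed $v_0$ and substitute $\s=a-v$ in the upper part. Differentiate, and only then set $v_0=a/2$. This gives
\begin{align}
H_n={}&2^n\Big[G^{(n)}(a+b)+\int_0^{a/2}\! dv\,K(v)G^{(n)}(a+b-2v)\Big]\nonumber\\
&+\int_0^{a/2}\! d\s\,K^{(n)}(a-\s)G(b-a+2\s)+B_n ,\label{split}
\end{align}
with $B_0=0$, $B_1=K(a/2)G(b)$ and $B_2=K'(a/2)G(b)+2K(a/2)G'(b)$.

The first line is bounded by $C(1+b)^{-\a-n}$. For $b\leq2a+1$ the second line is bounded by $C(1+a)^{-\a-n}$, because $G$ is integrable. For $b>2a+1$ it is bounded by $C(1+a)^{1-\a-n}(1+b)^{-\a}$. Since $n\leq\a$ and $\a>1$, each of these bounds implies eq.(\ref{K1}).

Now let $a$ and $b$ be of order $t$. By dominated convergence the first line is asymptotic to $2^nG^{(n)}(a+b)/q$. If $b-a$ is also of order $t$, the second line is $O(t^{1-2\a-n})$, which gives eq.(\ref{K2}). If $a\simeq b\simeq t$, then $B_n$ and the range $\s>\sqrt t$ contribute $o(t^{-\a-n})$, while $H\geq G(a+b)\geq ct^{-\a}$. Applying eq.(\ref{as}) to the remaining terms gives eq.(\ref{K3}).

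A consequence of eq.(\ref{K1}) is
\begin{equation}\label{lin}
\|f\|_t\leq C\int_{-\infty}^t\! ds\,|f(s)|\,(1+t-s)^{-\a/2}.
\end{equation}

\subsection*{Fields above $h_c$}

A slow field that exceeds $h_c$ erases the earlier history. To state this precisely, let $S(t)=\max_{s\leq t}w(s)$ and $\Lambda=\int ds\,|f(s)|$. Fix $0<\theta_1<\theta_0<\pi$ such that $h_p\sin\theta\geq h_1>h_c$ on $[\theta_1,\theta_0]$, and put $s_j=-\theta_j/\Om$. Then for small $\Om$
\begin{equation}\label{melt}
w(t)\geq e^{c/\Om}S(s_0)\quad(s_1\leq t\leq0),\qquad
\Lambda\geq e^{c/\Om},\qquad
\int_{-\infty}^{s_0}\! ds\,|f|\leq e^{-c/\Om}\Lambda .
\end{equation}
The last two inequalities follow from the first. The difficulty in proving the first is that half cycles of opposite sign might cancel in $m_\l$. This is dealt with by the preliminary bound
\begin{equation}\label{poly}
w(t)\geq c\,\Om^pS(t)\qquad(-\pi/\Om\leq t\leq0).
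\end{equation}

For its proof note that $|G'|\leq CG$, $Q\leq u$ and $|Q'|\leq CQ+2h_pwQ^{1/2}$. Differentiation of eq.(\ref{u}) therefore gives $|w'|\leq Cw$. Thus $w\geq cS(t)$ on some interval of unit length in $[-t_p,t]$. Now consider the entire function $Z(\zeta)=m_{\Om\zeta}(t)$. It obeys $|Z|\leq CS(t)/\Om$ for $|\zeta|\leq3$. At $\zeta=i$ no cancellation is possible:
\[
|Z(i)|\geq\Big|\int_{-t_p}^t\! ds\,f(s)\sin\Om s\Big|
=h_p\int_{-t_p}^t\! ds\,w(s)\sin^2\Om s\geq c\,\Om^2S(t).
\]
The two-constants theorem \cite{Ra95}, applied to the disc $|\zeta|<3$ slit along $[1,2]$, states that
\[
|Z(i)|\leq\big(\max_{[1,2]}|Z|\big)^{\nu}\big(\max_{|\zeta|\leq3}|Z|\big)^{1-\nu}
\]
with a fixed $\nu\in(0,1)$. Hence $\max_{[1,2]}|Z|\geq c\Om^pS(t)$. By Cauchy's estimate $|Z'|\leq CS(t)/\Om$ on $[1,2]$, so $\int_1^2Z^2\geq c\Om^pS(t)^2$ with a larger $p$. Finally $w^2\geq Q\geq c\Om^\a\int_1^2Z^2$, which proves eq.(\ref{poly}).

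Since $h_1^2M/q>1$, one can choose $\gamma>0$ small and $L$ large such that
\begin{equation}\label{gain}
h_1^2\Big[1+\int_0^L\! dv\,K(v)e^{-2\gamma v}\Big]
\int_{\l>\gamma}\! d\l\,\rho\,\Big[\int_0^L\! d\s\,e^{-(\l+\gamma)\s}\Big]^2>1 .
\end{equation}
Let $s_2=(s_0+s_1)/2$. For $\l>\gamma$ and $s_2\leq t\leq s_1$, the times before $s_0$ contribute at most $Ce^{-c/\Om}S(s_0)$ to $m_\l(t)$. By eq.(\ref{poly}) this is negligible, and
\[
m_\l(t)\geq(1-o(1))\,h_1\int_0^L\! d\s\,e^{-\l\s}w(t-\s).
\]
Compare $w$ with $w_-(t)=c\,\Om^pS(s_0)e^{\gamma(t-s_2-2L)}$. For small $c$, eq.(\ref{poly}) gives $w>w_-$ on $[s_2,s_2+2L]$. Suppose that the two functions first meet at a later time $t\leq s_1$. Inserting the last inequality into $w^2\geq Q+K*Q$ and using eq.(\ref{gain}) gives $w(t)>w_-(t)$, a contradiction. Thus $w(s_1)\geq e^{c/\Om}S(s_0)$, and eq.(\ref{poly}) extends this to $s_1\leq t\leq0$.

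\subsection*{Fields below $h_c$}

Let $\a>2$, and suppose that $|h(t)|\leq h_1<h_c$ for all $t$ after some time $t_1$. With $\Lambda_1=\int_{-\infty}^{t_1}|f|$ one then has
\begin{equation}\label{sub}
w(t)\leq C\big[1+\Lambda_1(1+t-t_1)^{-\a/2}\big]\qquad(t\geq t_1).
\end{equation}
To see this, shift $t_1$ to zero. Let $P(s)=(D+s)^{-\a/2}$ for $s\geq0$ and $P=0$ otherwise. Splitting $P$ at $t-s=\varepsilon(D+t)$, and using $\int\!\!\int H=h_c^{-2}$ for the recent part and eq.(\ref{lin}) for the rest, gives
\[
\|P\|_t\leq\big[(1-\varepsilon)^{-\a/2}h_c^{-1}+C\varepsilon^{-\a/2}D^{1-\a/2}\big]P(t).
\]
Choose $\varepsilon$ small and then $D$ large, so that $h_1$ times the bracket is a number $\vartheta<1$. Put $w_+=B(1+\Lambda_1P)$. As long as $w\leq w_+$ on $[0,t]$, the triangle inequality yields
\[
w(t)\leq1+C\Lambda_1(1+t)^{-\a/2}+\vartheta\,w_+(t).
\]
For a sufficiently large constant $B$ the right-hand side is smaller than $w_+(t)$. Hence $w$ starts below $w_+$ and never reaches it, which proves eq.(\ref{sub}).

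\section*{III. Results and discussion}

The limit $\Om\to0$ is now taken at fixed $h_p$, $T$ and $n_c$. The resulting orders of magnitude, with $d=2\a$, are as follows. The s-SK model corresponds to $d=3$.
\begin{center}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{llll}
\hline
dimension & amplitude & $\t_{max}$ & $\D\chi_{max}$\\
\hline
$2<d<4$ & $h_p>0$ & $\Om^{-4/(8-d)}$ & $\Om^{2(d-2)/(8-d)}$\\
$d>4$ & $h_p>h_c$ & $\Om^{-2/(d-2)}$ & $\Om$\\
$4<d<6$ & $h_p<h_c$ & $\Om^{-(6-d)/2}$ & $\Om^{(d-2)/2}$\\
$d=6$ & $h_p<h_c$ & $\ln(1/\Om)$ & $\Om^2\ln(1/\Om)$\\
$d>6$ & $h_p<h_c$ & $1$ & $\Om^2$\\
\hline
\end{tabular}
\end{center}
The subsections below give the derivations, together with the prefactors and the shapes of the holes.

\subsection*{A. The s-SK model and the ferromagnet for $2<d<4$}

For $1<\a<2$ define the freeze-out time
\begin{equation}\label{tf}
t_f=\left(\frac q{A\,h_p^2\,\Om^2}\right)^{1/(4-\a)},
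\end{equation}
which obeys $1\ll t_f\ll1/\Om$. It will be shown that, uniformly in $x\geq0$,
\begin{equation}\label{resA}
\frac{t_f^{\a-1}}A\,\D\chi(xt_f)\ \to\ \Psi(x)=\int_0^x\!\frac{dv}{v^\a}\left[\frac{\om(x-v)}{\om(x)}-1\right].
\end{equation}
Here $\om$ is the unique non-negative, locally bounded solution of
\begin{equation}\label{om}
\om(x)^2=\iint_{x_1,x_2<\min(x,0)}\! dx_1dx_2\,\frac{x_1x_2\,\om(x_1)\om(x_2)}{(2x-x_1-x_2)^\a},
\qquad\int_{-\infty}^0\! dx\,|x|\om(x)=1 .
\end{equation}
The function $\Psi$ depends only on $\a$. It is positive for $x>0$ and vanishes for $x\to0$ and $x\to\infty$. Consequently $\D\chi_{max}\simeq A\,t_f^{1-\a}\max\Psi$, and $\t_{max}/t_f$ approaches the set of maximizers of $\Psi$, a compact subset of $(0,\infty)$.

\subsubsection*{Loss of memory:}
The first step is to show that the weight of $f$ lies within a time of order $t_f$ before the end of the pump. Let $s_0=-\pi/(2\Om)$. For $s_0\leq t\leq0$ put
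\[
\Phi(t)=\int_{s_0}^t\! ds\,f(s),\qquad\tilde m_\l(t)=\int_{s_0}^t\! ds\,f(s)e^{-\l(t-s)}.
\]
As $h_c=0$, eq.(\ref{melt}) applies with $(\theta_0,\theta_1)=(3\pi/4,\pi/2)$. It shows that the times before the last half cycle contribute less than $w(t)$ to $m(t)$ in the norm of $L^2(\rho)$. The last half cycle contributes at least $\tilde m_\l\geq0$ to $m_\l$. Therefore $\|\tilde m(t)\|_{L^2(\rho)}\leq2w(t)$.

The inequality $\Phi'>\Phi/t_f$ holds at $s_0$. If it holds on $[s_0,t)$, then $\Phi(s)\leq\Phi(t)e^{-(t-s)/t_f}$, and an integration by parts gives $\tilde m_\l(t)\geq\Phi(t)/(1+\l t_f)$. It follows that $w(t)\geq ct_f^{-\a/2}\Phi(t)$. Since $h(t)\geq2h_p\Om|t|/\pi$, eq.(\ref{tf}) then yields
\[
\Phi'(t)=h(t)w(t)\geq c\,\frac{|t|}{t_f}\,\frac{\Phi(t)}{t_f}.
\]
The inequality $\Phi'>\Phi/t_f$ thus persists up to $t=-Lt_f$ for a suitable constant $L$. The times before $s_0$ are covered by eq.(\ref{melt}) with $(\theta_0,\theta_1)=(\pi/2,\pi/4)$. Together,
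\begin{equation}\label{tight}
\int_{-\infty}^{-Xt_f}\! ds\,|f(s)|\leq\big(e^{L-X}+e^{-c/\Om}\big)\Lambda\qquad(X>0).
\end{equation}

\subsubsection*{The scaling limit:}
Define
\[
\phi_\Om(x)=\frac{t_f}\Lambda f(xt_f),\qquad
\om_\Om(x)=\varepsilon_\Om\,w(xt_f),\qquad
\varepsilon_\Om=\frac{(q\,t_f^\a/A)^{1/2}}\Lambda\to0 .
\]
Then $\int|\phi_\Om|=1$ and $|\phi_\Om|\leq|x|\om_\Om$. On bounded subsets of $x<0$ one has $\phi_\Om\simeq|x|\om_\Om$. Eq.(\ref{lin}) becomes
\begin{equation}\label{omb}
\om_\Om(x)\leq\varepsilon_\Om+C\int_{-\infty}^x\! dx'\,|\phi_\Om(x')|(x-x')^{-\a/2}.
\end{equation}

The singular Gronwall inequality (ref.\cite{He81}, Lemma 7.1.1) will be used in the following form. Let $y,a\geq0$ be integrable on a bounded interval and $k(x)=x^{-\a/2}$. Then $y\leq a+Ck*y$ implies $y\leq a+C'k*a$. On $(-X-1,0]$ it applies to $y=|\phi_\Om|$ with $a=C_X(x+X+1)^{-\a/2}$. Hence $\phi_\Om$ is bounded on every interval $[-X,0]$, uniformly in $\Om$. By eq.(\ref{omb}) so is $\om_\Om$, and $|\phi_\Om|\leq C_X|x|$ there.

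Every sequence $\Om\to0$ therefore has a subsequence along which $\phi_\Om$ converges weak-$*$ in $L^\infty$ on bounded intervals, to some $\phi\geq0$. Eq.(\ref{tight}) gives $\int\phi=1$. By eqs.(\ref{K1}) and (\ref{K2}) the rescaled kernel in eq.(\ref{w}) converges in $L^1$ on bounded sets, and eq.(\ref{tight}) controls the remainder. Thus $\om_\Om$ converges pointwise to a function $\om$. Moreover $\phi=|x|\om$ for $x<0$, and $\om$ solves eq.(\ref{om}).

\subsubsection*{Uniqueness:}
Any solution of eq.(\ref{om}) can be written for $x\leq0$ as $\om(x)=\|\mu(x)\|$, where
\[
\mu_\ell(x)=\int_{-\infty}^x\! dx'\,|x'|\om(x')e^{-\ell(x-x')}
\]
and the norm is that of $L^2(\ell^{\a-1}d\ell/\Gamma(\a))$. It is strictly positive. Indeed, if $\om$ vanished at one point it would vanish at all earlier points, and then everywhere by Gronwall's inequality.

Take two solutions and a point $x_0<0$. Restrict $\ell$ temporarily to $\ell<\ell_0$, and evolve both from their values at $x_0$ by $\partial_x\mu=-\ell\mu+|x|\,\|\mu\|$. With $\om_j=\|\mu_j\|$, the unit vectors $e_j=\mu_j/\om_j$ obey $\partial_xe_j=-(\ell+\om_j'/\om_j)e_j+|x|$. Their difference $\delta=e_1-e_2$ satisfies $\langle\delta,e_1\rangle=-\langle\delta,e_2\rangle=\|\delta\|^2/2$, so that
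\[
\frac d{dx}\big(\om_1\om_2\|\delta\|^2\big)=-2\,\om_1\om_2\,\langle\delta,\ell\,\delta\rangle\leq0 .
\]
The distance $y(x)$ between a truncated and the corresponding full solution obeys $y\leq\|\mu(x)1_{\ell>\ell_0}\|+Ck*y$ on $[x_0,0]$. It therefore vanishes for $\ell_0\to\infty$, and the full solutions satisfy
\[
\om_1(0)\om_2(0)\,\|e_1(0)-e_2(0)\|^2\leq4\,\om_1(x_0)\om_2(x_0).
\]
As $\om_1+\om_2$ is integrable at $-\infty$, the right-hand side tends to zero along a sequence $x_0\to-\infty$. Hence $\mu_1(0)$ and $\mu_2(0)$ are proportional. These are the Laplace transforms of $|x|\om_1$ and $|x|\om_2$, so the normalization gives $\om_1=\om_2$. In particular, $\om_\Om\to\om$ without passing to a subsequence.

\subsubsection*{The hole:}
Let $x\geq0$. Eqs.(\ref{un}) and (\ref{K1}), with $\int|\phi_\Om|=1$ and $|\phi_\Om(x')|\leq C|x'|$ near zero, give
\[
\om_\Om^2-\varepsilon_\Om^2\leq C(1+x)^{-\a},\qquad|(\om_\Om^2)'|\leq C(1+x)^{-\a-1}.
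\]
Conversely, $\om_\Om^2-\varepsilon_\Om^2\geq c(1+x)^{-\a}$. This follows from $H\geq G(a+b)$ and eq.(\ref{tight}) for the last half cycle, the earlier ones being exponentially smaller. Consequently
\[
\frac{|\om_\Om'(x)|}{\om_\Om(x)}\leq\frac C{1+x},\qquad
\frac{\om_\Om(x-v)}{\om_\Om(x)}\leq C\Big(\frac{1+x}{1+x-v}\Big)^{\a/2}\quad(0\leq v\leq x).
\]
Insert the first bound into the rescaled eq.(\ref{chi}) for $v\leq(1+x)/2$, and the second for larger $v$. The result is
\[
t_f^{\a-1}|\D\chi(xt_f)|\leq C\,\frac{x^{2-\a}}{1+x}.
\]
The same bounds give locally uniform convergence of $\om_\Om$ and dominate the integrand, which proves eq.(\ref{resA}). Finally, $\Psi>0$ because $\om$ is strictly decreasing for $x\geq0$.

For the s-SK model and the three-dimensional ferromagnet the holes thus have the same shape, and their position and height are of order
\begin{equation}\label{d3}
\t_{max}\propto\frac{(1-T/T_c)^{2/5}}{(h_p\Om)^{4/5}},\qquad
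\D\chi_{max}\propto\frac{(h_p\Om)^{2/5}}{(1-T/T_c)^{1/5}} .
\end{equation}
The number of cycles drops out. In contrast to the second-order results of ref.\cite{D03}, the position shifts with amplitude and temperature.

The two calculations describe different regimes. Setting $f=h$ in eq.(\ref{w}) and using eq.(\ref{K2}) shows that the expansion parameter of the second-order theory is $Ah_p^2\Om^{\a-2}/q=(\Om t_f)^{\a-4}$. It diverges for $\Om\to0$ however small $h_p$ is. For $\a=3/2$ it is of order one at $\Om=(Ah_p^2/q)^2$, which has the same scaling as the line found for permanent driving in ref.\cite{BCI01}.

\subsection*{B. The position of the maximum for $d>4$}

For $\a>2$ the moment $M$ is finite, and the hole is governed by the rate
\begin{equation}\label{r}
r=-\frac{w'}w=-\frac{u'}{2w^2},\qquad r'=-\frac{u''}{2w^2}+2r^2,\qquad r_0=r(0).
\end{equation}
Two consequences of eq.(\ref{chi}) are derived here. Their conditions are verified in subsections C and D.

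First, suppose that $0<r_0\to0$ and that, uniformly for $0\leq v\leq\t$,
\begin{equation}\label{cond}
|r(\t)|\leq Cr_0,\qquad r'(\t)=o(r_0),\qquad\frac{w(\t-v)}{w(\t)}\leq C(1+r_0v)^\beta
\end{equation}
with $1<\beta<\a-1$. The bracket in eq.(\ref{chi}) is then bounded by $Cr_0(v+v^\beta)$, and for fixed $v$ it equals $r(\t)v+o(r_0)$. Dominated convergence gives
\begin{equation}\label{plateau}
\D\chi(\t)=r(\t)\int_0^\t\! dv\,vG(v)+o(r_0)\qquad\mbox{uniformly in }\t\geq0 .
\end{equation}
This describes a plateau of height $Mr_0$, which extends from $\t\gg1$ to the time at which $r$ begins to decay.

Second, the maximum on the plateau is located with the exact derivative
\begin{equation}\label{der}
\D\chi'(\t)=G(\t)\Big[\frac{w(0)}{w(\t)}-1\Big]
-\int_0^\t\! dv\,G(v)\frac{w(\t-v)}{w(\t)}\,[r(\t-v)-r(\t)].
\end{equation}
Suppose that $\t\to\infty$, $r_0\t\to0$ and $r\simeq r_0$ on $[0,\t]$. Suppose also that $-r'(s)\simeq\kappa\,(s/\t)^{-b}$ on $[\t/2,\t]$, with $\kappa>0$ and a fixed exponent $b$. The first term of eq.(\ref{der}) is asymptotic to $Ar_0\t^{1-\a}$. In the integral, the range $v>\t/2$ contributes $o(r_0\t^{1-\a})$, and the range $v<\t/2$ is asymptotic to $M\kappa$. At $\t=\t_{max}$ it follows that
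\begin{equation}\label{bal}
A\,r_0\,\t_{max}^{1-\a}\simeq M\kappa .
\end{equation}

\subsection*{C. The ferromagnet for $d>4$: strong pump}

Let $h_p>h_c$. The field drops below $h_c$ for the last time at $t=-t_*$, where
\begin{equation}
t_*=\Om^{-1}\arcsin(h_c/h_p).
\end{equation}
The result in this case is
\begin{align}
\D\chi(\t)&=\frac d{4(t_*+\t)}\int_0^\t\! dv\,vG(v)+o(\Om)\qquad\mbox{uniformly in }\t\geq0,\label{resC}\\
\D\chi_{max}&\simeq\frac{dM}{4t_*},\qquad\t_{max}\simeq\Big(\frac{A\,t_*}M\Big)^{2/(d-2)}.\label{resC2}
\end{align}

For the derivation, fix a small $\eta>0$ and divide $f$ into a core, supported on $|s+t_*|\leq\eta t_*$, an early part and a late part. By eq.(\ref{melt}) with $s_0=-(1+\eta)t_*$ and $s_1=-(1+\eta/2)t_*$, the early part has weight at most $e^{-c/\Om}\Lambda$, and $\Lambda$ is exponentially large. By eq.(\ref{sub}) with $t_1=-(1-\eta/2)t_*$, the late part obeys
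\[
|f(s)|\leq C_\eta\,\Lambda\,\Om^{\a/2+1}|s| .
\]
Its weight is $O(\Lambda\Om^{\a/2-1})=o(\Lambda)$. The core is therefore a positive function of weight $\simeq\Lambda$.

Put $t=t_*+\t$. The core alone contributes between $c\Lambda^2t^{-\a}$ and $C\Lambda^2t^{-\a}$ to $u(\t)$, and its contribution to $u^{(n)}$ follows from eq.(\ref{K3}). By eq.(\ref{K1}), all other terms in eq.(\ref{un}) add up to at most $C\Lambda^2t^{-\a-n}(\delta_n+\delta_n^2)$, where
\[
\delta_n=e^{-c/\Om}+C_\eta\,t^{(\a+n)/2}\,\Om^{\a/2+1}\int_0^{t_*}\! d\s\,\s\,(1+\t+\s)^{-(\a+n)/2}.
\]
For $\t\geq t_*$ the second term is $O(\Om^{\a/2-1})$. For $\t\leq t_*$ and $n=0,1,2$ it is bounded by constant multiples of
\[
\Om\int_0^{t_*}\! d\s\,(1+\s)^{1-\a/2},\qquad
\Om^{1/2}\int_0^{t_*}\! d\s\,(1+\s)^{(1-\a)/2},\qquad
(1+\t)^{1-\a/2},
\]
respectively. Since $\a>2$, the first two vanish for $\Om\to0$ and the third for $\t\to\infty$. Taking $\eta\to0$ last, one obtains
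\begin{equation}\label{age}
u^{(n)}(\t)\simeq(-1)^n(\a)_n\,(t_*+\t)^{-n}\,u(\t).
\end{equation}
For $n=1$ this is uniform in $\t\geq0$. For $n=2$ it holds whenever $\t\to\infty$, and $|u''|\leq Cu/t^2$ holds for all $\t$.

For $\t=O(1/\Om)$ the function $u$ is exponentially large, so eq.(\ref{r}) gives
\[
r(\t)\simeq\frac\a{2(t_*+\t)} .
\]
For all $\t$ one has $0\leq r\leq(\a/2+o(1))/(t_*+\t)$ and $|r'|\leq C\Om^2$. The conditions (\ref{cond}) are thus met for any $\beta$ between $\a/2$ and $\a-1$, and eq.(\ref{plateau}) becomes eq.(\ref{resC}). This implies $\t_{max}\to\infty$ and $\Om\t_{max}\to0$. In this range eqs.(\ref{r}) and (\ref{age}) give $-r'\simeq\a/(2t_*^2)$, and eq.(\ref{bal}) yields eq.(\ref{resC2}).

An unpumped system of age $t$ has $-W'/W\simeq\a/(2t)$. Eq.(\ref{resC}) therefore is the excess response of a system that has been quenched anew at the time $-t_*$. The plateau ends at $\t\sim t_*\propto1/\Om$, and its maximum moves with the exponents $2/3$, $2/5$ and $2/7$ for $d=5$, $7$ and $9$.

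The estimates are uniform in $\t$, so a waiting time $t_w=O(1/\Om)$ between pump and probe simply replaces $t_*$ by $t_*+t_w$. The hole has lost half of its height at $t_w\simeq t_*$. This recovery time is much longer than $\t_{max}$, whereas the two were found to be comparable in second order for $d=3$ \cite{D03}.

\subsection*{D. The ferromagnet for $d>4$: weak pump}

For $h_p<h_c$ the system follows the field adiabatically:
\begin{equation}\label{ad}
\sup_t|w(t)-w_{ad}(t)|\to0,\qquad w_{ad}(t)=\big[1-h(t)^2/h_c^2\big]^{-1/2}.
\end{equation}
To see this, note that $w$ is bounded, by eq.(\ref{sub}) with $\Lambda_1=0$. The function $f_{ad}=hw_{ad}$ is bounded, has slope $O(\Om)$ and satisfies $w_{ad}^2=1+f_{ad}^2/h_c^2$. As $H$ is integrable, $\|f_{ad}\|_t=|f_{ad}(t)|/h_c+o(1)$ uniformly in $t$. Therefore
\[
|w(t)-w_{ad}(t)|\leq\|f-f_{ad}\|_t+o(1)\leq\frac{h_p}{h_c}\sup_s|w(s)-w_{ad}(s)|+o(1),
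\]
which proves eq.(\ref{ad}).

In particular, $w\to1$ uniformly after the pump. Furthermore $|f(-\s)|\leq C\Om\s$, and $f(-\s)\simeq h_p\Om\s$ if $\Om\s\to0$. Eqs.(\ref{un}) and (\ref{K1}) give $|u''(\t)|\leq C\Om^2(1+\t)^{2-\a}$. For $1\ll\t\ll1/\Om$, eq.(\ref{K2}) and dominated convergence give
\begin{align}
u''(\t)&\simeq4(\a)_2\frac{Ah_p^2\Om^2}q\int_0^\infty\!\!\int_0^\infty\!\frac{\s\s'\,d\s\,d\s'}{(2\t+\s+\s')^{\a+2}}
=k_\a\frac{Ah_p^2\Om^2}q\,\t^{2-\a},\label{u2}\\
k_\a&=\frac{2^{4-\a}}{(\a-1)(\a-2)}.\nonumber
\end{align}
The corresponding integral for $u'$ converges at large $\s,\s'$ only if $\a>3$. This is the origin of the special role of $d=6$.

\subsubsection*{$4<d<6$:}
Here the whole pump period contributes to $u'$. Define
\[
F(\theta)=\frac{\sin\theta}{\sqrt{1-(h_p/h_c)^2\sin^2\theta}},\qquad
I(x)=\int_0^{2\pi n_c}\!\!\int_0^{2\pi n_c}\!\frac{F(\theta)F(\theta')\,d\theta\,d\theta'}{(2x+\theta+\theta')^{\a+1}} .
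\]
After the substitution $\theta=-\Om s$, the integrand of eq.(\ref{un}) for $\Om^{1-\a}u'$ is dominated by $C(\theta\theta')^{(1-\a)/2}$. This is integrable for $\a<3$. Hence, uniformly in $\t\geq0$,
\[
r(\t)=\frac{\a Ah_p^2}q\,\Om^{\a-1}\big[I(\Om\t)+o(1)\big].
\]
The function $I$ is positive and strictly decreasing, because
\[
\Gamma(\a+1)I(x)=\int_0^\infty\! d\ell\,\ell^\a e^{-2\ell x}\Big[\int_0^{2\pi n_c}\! d\theta\,F(\theta)e^{-\ell\theta}\Big]^2 .
\]
As $|r'|\leq C\Om^2$, the conditions (\ref{cond}) hold, and eq.(\ref{plateau}) gives $1\ll\t_{max}\ll1/\Om$. In this range $r^2\ll u''$, so that $-r'\simeq u''/2$. Eqs.(\ref{bal}) and (\ref{u2}) now yield
\begin{equation}\label{tw}
\t_{max}\simeq\frac{2q\,r_0}{k_\a Mh_p^2\Om^2},
\end{equation}
and therefore
\begin{equation}\label{resD}
\t_{max}\simeq\frac{d\,A\,I(0)}{k_\a M}\,\Om^{-(6-d)/2},\qquad
\D\chi_{max}\simeq\frac{d\,A\,I(0)}2\,\frac{h_p^2}{h_c^2}\,\Om^{(d-2)/2}.
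\end{equation}
The exponent $1/2$ estimated for $d=5$ in ref.\cite{D03} is thus exact, and it holds for all amplitudes below the threshold.

\subsubsection*{$d=6$:}
For $\t\geq1/\Om$, eq.(\ref{K1}) gives $|u'|\leq C\Om^2$. Integrating $u''$ from $\t$ to $1/\Om$, with eq.(\ref{u2}) and $k_3=1$, one finds for $\t\leq1/\Om$
\[
r(\t)=\frac{Ah_p^2\Om^2}{2q}\Big[\ln\frac1{\Om(1+\t)}+o\Big(\ln\frac1\Om\Big)\Big].
\]
The conditions (\ref{cond}) hold again. Eq.(\ref{plateau}) now requires $\t_{max}\to\infty$ and $\ln\t_{max}=o(\ln(1/\Om))$. Then $r\simeq r_0$ on $[0,\t_{max}]$, and eq.(\ref{tw}) applies unchanged:
\begin{equation}
\t_{max}\simeq\frac AM\ln\frac1\Om,\qquad
\D\chi_{max}\simeq\frac A2\,\frac{h_p^2}{h_c^2}\,\Om^2\ln\frac1\Om .
\end{equation}

\subsubsection*{$d>6$:}
Now eq.(\ref{K1}) permits dominated convergence in eq.(\ref{un}) without any rescaling. Uniformly in $\t\geq0$,
\begin{align}
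\frac{r(\t)}{h_p^2\Om^2}&\to r_\infty(\t)=-\frac12\int_0^\infty\!\!\int_0^\infty\! d\s\,d\s'\,\s\s'H_1(\t+\s,\t+\s'),\nonumber\\
\frac{\D\chi(\t)}{h_p^2\Om^2}&\to Y(\t)=\int_0^\t\! dv\,G(v)\int_{\t-v}^\t\! ds\,r_\infty(s).
\end{align}
The function $r_\infty$ is bounded, and eq.(\ref{K2}) gives $r_\infty(\t)\simeq c\,\t^{3-\a}$ for large $\t$. The range $v>\t/2$ contributes only $O(\t^{2-\a})$ to $Y$, so $Y(\t)\simeq Mr_\infty(\t)$. Thus $Y$ is positive at large times and vanishes at $0$ and $\infty$. It follows that $\t_{max}$ stays in a compact subset of $(0,\infty)$. The pump frequency enters only through the factor $\Om^2$, which is the homogeneous behavior seen for $d=7$ and $9$ in ref.\cite{D03}.

\section*{IV. Conclusions}

The low-frequency NHB signal of spherical two-spin models has been obtained at finite pump amplitude throughout the low temperature phase. For $2<d<4$, and for the s-SK model, every fixed amplitude is a strong perturbation at low enough frequency. The hole then lies at the freeze-out time (\ref{tf}), far below the pump period, and its shape depends only on the dimension. For $d>4$ the static critical field separates two regimes. A weak pump loses its frequency selectivity at exactly $d=6$. A strong pump remains selective in every finite dimension above four, although the exponent $2/(d-2)$ vanishes for $d\to\infty$.

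For $d>6$, the same system at the same temperature is therefore classified as homogeneous or heterogeneous according to the amplitude used. Above threshold the hole is that of a system whose age has been reset, and its frequency dependence does not require the selection of a sub-ensemble. This gives an exact example of the out-of-equilibrium effects discussed in ref.\cite{DB01}. It also suggests a check for experiments on aging materials. In both strong-pump regimes found here $\t_{max}$ depends on the amplitude, which is impossible for a signal quadratic in $h_p$.

The limits were taken in the order $N\to\infty$, $t_q\to\infty$, $\Om\to0$. The borderline cases $d=4$ and $h_p=h_c$ have not been treated. The function $\Psi$ is fixed uniquely by eqs.(\ref{resA}) and (\ref{om}), but it has not been evaluated in closed form, and it has not been shown to have only one maximum. The exponents do not depend on this question.

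\end{document}
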